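\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\free}{free}

\begin{document}

\title[Planar constraint systems and radicals]{A short proof that generic $3$-connected planar constraint systems are not soluble by radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Owen and Power proved that a configuration of points with generic dimensions cannot be found by radicals if its constraint graph is planar, $3$-connected and maximally independent, with more than three vertices. We give a short self-contained proof. We replace $3$-connectivity by a weaker condition which can be maintained under edge contraction by counting alone. A valuation then takes the place of elimination theory, and the terminal case is settled by hand with a rational function of degree six that has a pole of order five.
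\end{abstract}

\maketitle

\section{Introduction}

A dimensioned drawing in Computer Aided Design (CAD) asks for points in the plane with prescribed distances between certain pairs. These pairs are the edges of a graph, and the squared distances are called the \emph{dimensions}. By Laman's theorem \cite{Lam}, generic dimensions make the drawing rigid without redundancy exactly when the graph is \emph{maximally independent}. This means that its numbers of vertices and edges satisfy $2v-e=3$, and that $2v'-e'\ge 3$ for each subgraph with $v'\ge2$ vertices and $e'$ edges.

Owen \cite{Ow} showed that square roots suffice to locate the points when the graph can be broken into triangles at separating pairs of vertices. He conjectured that the $3$-connected graphs which obstruct this process cannot be solved in this way. For planar graphs Owen and Power \cite{OP} proved this, even allowing roots of all orders.

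\begin{thm}\label{T:main}
Let $G$ be a planar, $3$-connected, maximally independent graph with more than three vertices. Give one edge, the base edge, the dimension $1$, and give the others dimensions which are algebraically independent over $\Q$. Take any configuration, real or complex, that has these dimensions and has the ends of the base edge at rational points. Then no radical extension of the field generated by the dimensions contains all of its coordinates.
\end{thm}

The proof in \cite{OP} appears to be the only one in the literature. Jackson and Owen \cite{JO} use the theorem as an ingredient when they characterise the radically soluble rigid planar graphs. In \cite{OP2} the non-planar case is reduced to graphs with no nontrivial maximally independent subgraph.

We keep the plan of Owen and Power, which is to contract edges, preserving solubility, until one meets the \emph{doublet}: two triangles joined by three disjoint edges. Their proof needs a long sequence of lemmas to preserve $3$-connectivity, a study of elimination ideals under specialisation, and a computer factorisation of a resultant of degree $28$ with the Galois groups of its factors. Two ideas allow us to dispense with all three.

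The first is not to preserve $3$-connectivity. We divide the edges into rigid bodies, merging until no further merger is possible short of the whole graph, and we ask only that more than three bodies remain. A count shows that a contraction destroys this property in just one situation. If every contraction destroys it, then some body is held by three disjoint edges, as in the doublet (Theorem \ref{T:graph}).

The second is to specialise the shape of a body rather than its dimensions. Contracting an edge then amounts to setting two parameters equal to zero, and one short lemma shows that solubility survives (Section \ref{S:spec}). The same lemma reduces any graph with a body held by three disjoint edges to the function
\[
\varphi(\theta)=\frac{(4-\theta^2)(2\theta^2+1)^2}{9\theta^5},
\]
whose non-solubility can be read from its degree and its pole at $0$ (Section \ref{S:final}).

Several ingredients are borrowed. Lemmas \ref{L:contract} and \ref{L:three} and Theorem \ref{T:step} correspond to Lemma 4.5, Corollary 4.12 and Theorem 6.1 in the arXiv version of \cite{OP}, and are proved afresh here. Contractible edges in planar graphs were also found by Fekete, Jord\'an and Whiteley \cite{FJW}. Maximal rigid subgraphs are used in \cite{OP2}, and the formulation by field extensions follows \cite{JO}. Merging rigid bodies is standard in constraint solving \cite{Bou}, and our decompositions are essentially the Baranov trusses of kinematics \cite{Roj}. Isotropic coordinates and the sextic equation of the doublet are also classical in kinematics, and the multiple roots of the sextic are studied in \cite{WHH}. Specialising Galois groups through valuations is textbook material. What we believe to be new is Theorem \ref{T:graph} and the use of a fivefold pole in Proposition \ref{P:doublet}.

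Planarity serves only to supply triangles. We make no claim about non-planar graphs in general.

\section{Constraint equations and field extensions}

Let $k\subset\mathbb C$ be the field of algebraic numbers. Call a finite field extension \emph{soluble} if it lies in a finite Galois extension with soluble group. In characteristic zero every subextension of a radical extension is soluble. If $L/K$ is soluble and $K\subseteq K'\subseteq L$, then $L/K'$ is soluble.

We use the isotropic coordinates $z=x+iy$, $w=x-iy$, in which the dimension of an edge $uv$ is
\[
d_{uv}=(z_u-z_v)(w_u-w_v).
\]
Given two vertices $a,b$ with $\lambda=z_b-z_a\ne0$, the substitution
\begin{equation}\label{E:norm}
(z_v,w_v)\longmapsto\bigl((z_v-z_a)/\lambda,\ \lambda(w_v-w_a)\bigr)
\end{equation}
preserves all dimensions and arranges that $z_a=w_a=0$ and $z_b=1$.

Let $G$ be maximally independent with $n$ vertices. Choose a \emph{base pair} of distinct vertices $a,b$, put $z_a=w_a=0$ and $z_b=1$, and let the other $2n-3$ coordinates be indeterminates. Let $L_G$ be the field that they generate over $k$, and let $K_G$ be the subfield generated over $k$ by the dimensions of the edges. A change of base pair is effected by \eqref{E:norm} and is reversible, so the extension $L_G/K_G$ depends only on $G$.

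We use Laman's theorem \cite{Lam} in the following form: \emph{the $2n-3$ dimensions of a maximally independent graph are algebraically independent functions of the coordinates}. By \eqref{E:norm} they remain so after normalisation. In particular $L_G/K_G$ is finite.

\begin{defn}
A maximally independent graph $G$ is \emph{soluble} if $L_G/K_G$ is soluble.
\end{defn}

\begin{lma}\label{L:link}
If a configuration as in Theorem \ref{T:main} has all its coordinates in a radical extension of the dimension field, then $G$ is soluble.
\end{lma}

\begin{proof}
Let $ab$ be the base edge and apply \eqref{E:norm}, whose coefficients now lie in $\Q(i)$. This gives $z_a=w_a=0$ and $z_b=w_b=1$. The $2n-4$ non-base dimensions $d$ are algebraically independent over $k$ and are polynomials in the $2n-4$ remaining coordinates, so these coordinates are algebraically independent too. By hypothesis $k(z,w)/k(d)$ is soluble. Hence so is $k(z,w,\tau)/k(d,\tau)$, for a new indeterminate $\tau$. This extension is $L_G/K_G$, written in the coordinates $(z_v,\tau w_v)$, for which the dimensions are $\tau$ and $\tau d$.
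\end{proof}

\section{Connectedness and rigid bodies}

In this section and the next, $G$ is a maximally independent graph with at least three vertices. The \emph{freedom number} of a graph $F$ with $v$ vertices and $e$ edges is $\free(F)=2v-e-3$. It is nonnegative for every subgraph of $G$ with at least two vertices. Call a subgraph \emph{rigid} if its freedom number is $0$. Rigid subgraphs are themselves maximally independent, and they include the single edges and the triangles. If $F$ and $F'$ have $j$ common vertices and no common edge, then
\begin{equation}\label{E:count}
\free(F\cup F')=\free(F)+\free(F')+3-2j.
\end{equation}
We need three standard facts.

\begin{itemize}
\item[(R1)] \emph{If rigid subgraphs $F,F'$ share at least two vertices, then $F\cup F'$ and $F\cap F'$ are rigid.} Indeed, their freedom numbers are nonnegative and have sum $\free(F)+\free(F')=0$.
\item[(R2)] \emph{A rigid subgraph is induced and, unless it is a single edge, has minimum degree at least $2$.} Otherwise adding an edge or deleting a vertex would make the freedom number negative.
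\item[(R3)] \emph{If $G$ is planar then it contains a triangle.} By Euler's formula, a triangle-free planar graph with $v\ge3$ vertices has at most $2v-4$ edges.
\end{itemize}

\begin{defn}
A \emph{decomposition} of $G$ is a partition of its edges into two or more rigid subgraphs, called \emph{bodies}, such that the only rigid union of two or more bodies is $G$ itself. A \emph{pin} is a vertex lying in more than one body. The graph $G$ is \emph{wide} if it has a decomposition with more than three bodies.
\end{defn}

Any partition of the edges into two or more rigid subgraphs can be coarsened to a decomposition, by merging offending unions one at a time. Starting from the single edges, we see that $G$ has a decomposition. Two bodies have no common edge, so by (R1) \emph{they share at most one vertex}.

\begin{lma}\label{L:wide}
A decomposition has at least three bodies, and if it has exactly three then they meet in pairs at three distinct vertices. If $G$ is $3$-connected and has more than three vertices, then $G$ is wide.
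\end{lma}

\begin{proof}
By \eqref{E:count}, the union of two bodies has freedom number $1$ if they meet and $3$ if they do not, so it is not $G$. Suppose that there is exactly one more body. It meets this union in $j\le2$ vertices, and $\free(G)=0$ forces the first two bodies to meet and $j$ to be $2$. This proves the first statement.

If there are three bodies and $G$ has more than three vertices, then some body has a vertex other than its two pins. Those two pins separate that vertex from the third pin, so $G$ is not $3$-connected.
\end{proof}

\section{Wide planar graphs}

An edge $e=uv$ is \emph{contractible} in $G$ if it lies in a triangle $uvq$ such that every rigid subgraph properly containing $e$ contains $q$. This triangle is then the only one through $e$. The graph $G/e$ is formed by identifying $u$ with $v$, deleting $e$, and identifying $uq$ with $vq$. It is planar if $G$ is, and it is maximally independent by Lemma \ref{L:contract} below.

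\begin{thm}\label{T:graph}
If $G$ is planar and wide, then either
\begin{itemize}
\item[(i)] $G$ has a contractible edge $e$ such that $G/e$ is wide, or
\item[(ii)] the vertices of $G$ can be split into two sets joined by exactly three edges, no two of which have a common end.
\end{itemize}
\end{thm}

We deduce the theorem first, and then prove the lemmas on which it rests.

\begin{proof}
Suppose that (i) fails, and fix a decomposition with more than three bodies. No union of three bodies is rigid, so by (R3) the bodies are not all single edges. Let $H$ be any body that is not a single edge.

By Lemma \ref{L:three}, at least three edges are contractible in $H$. By Lemma \ref{L:lift}, each of them is contractible in $G$ unless its ends are the only pins of $H$, and this exception can apply to at most one edge. So Lemma \ref{L:narrow} applies to one of them and shows that $H$ has exactly three pins. The exception therefore does not occur, and Lemma \ref{L:narrow} applies to all three edges. They must join the three pairs of pins, and consequently each pin of $H$ lies in exactly one other body, which has exactly two pins.

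We have just seen that every body other than a single edge has three pins. So these neighbouring bodies are single edges, and exactly three edges leave $H$, one at each pin. If two of them had a common outer end, they would form with $H$ a rigid union of three bodies. Thus (ii) holds for the vertex set of $H$ and its complement.
\end{proof}

\begin{lma}\label{L:contract}
\textup{(a)} If $e$ is contractible in $G$, then $G/e$ is maximally independent.

\textup{(b)} If $e$ is contractible in a rigid subgraph $H$ but not in $G$, then there is a rigid subgraph $F\neq e$ with $F\cap H=e$.
\end{lma}

\begin{proof}
Let $uvq$ be the triangle through $e$ given by the definition.

(a) Contraction removes one vertex and two edges, so $\free(G/e)=0$. A subgraph of $G/e$ that avoids the merged vertex is a subgraph of $G$. An induced subgraph that contains the merged vertex and at least one other is the image of an induced subgraph $F$ of $G$ properly containing $e$. Its freedom number is $\free(F)$ if $q\in F$, and $\free(F)-1$ otherwise. In the latter case $F$ is not rigid, so in both cases the number is nonnegative.

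(b) Some rigid subgraph $F$ of $G$ properly contains $e$ and avoids $q$. By (R1), $F\cap H$ is a rigid subgraph of $H$. It contains $e$ and avoids $q$, so it equals $e$.
\end{proof}

\begin{lma}\label{L:three}
If $G$ is planar, then it has at least three contractible edges.
\end{lma}

\begin{proof}
We use induction on the number of vertices, the case of a triangle being clear. Otherwise, by (R3), we may choose $H$ maximal among the proper rigid subgraphs that contain a triangle. By induction $H$ has three contractible edges, and we are done unless one of them, $e$, is not contractible in $G$. In that case take $F$ as in Lemma \ref{L:contract}(b). By (R1) and maximality, $H\cup F=G$.

Let $e'$ be contractible in $H$ but not in $G$, and take a rigid $F'\ne e'$ with $F'\cap H=e'$. By (R2) each end of $e'$ lies on another edge of $F'$, and that edge must belong to $F$. So both ends lie in $H\cap F$, and $e'=e$. The same argument applies with $H$ and $F$ interchanged. By induction $F$ also has three contractible edges, so $H$ and $F$ each contribute two contractible edges of $G$ other than $e$.
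\end{proof}

\begin{lma}\label{L:lift}
Let $H$ be a body of a decomposition of $G$. If $e=uv$ is contractible in $H$ but not in $G$, then $u$ and $v$ are the only pins of $H$.
\end{lma}

\begin{proof}
Take $F$ as in Lemma \ref{L:contract}(b), and let $A$ be the union of the bodies other than $H$ that contain an edge of $F$. By (R2), $A$ contains $u$ and $v$, so $F\cup A$ is $A$ with the edge $e$ added. Repeated use of (R1) shows that $F\cup A$ is rigid, and hence $\free(A)=1$. If $A$ and $H$ share $j\geq 2$ vertices, then \eqref{E:count} gives $\free(A\cup H)=4-2j$. Thus $j=2$ and $A\cup H$ is rigid, so $A\cup H=G$. Therefore $A$ is the union of all the other bodies, and it meets $H$ only in $u$ and $v$.
\end{proof}

\begin{lma}\label{L:narrow}
Let $H$ be a body of a decomposition of $G$ with more than three bodies. Suppose that $e=uv$ is contractible in both $H$ and $G$, and that $G/e$ is not wide. Then $H$ has exactly three pins $u,v,p$. Moreover, $p$ lies in exactly one other body, and that body has exactly two pins.
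\end{lma}

\begin{proof}
Every other body contains at most one of $u,v$ and so is unchanged by the contraction. Together with $H/e$, these bodies partition the edges of $G/e$ into rigid subgraphs. Coarsen this partition to a decomposition. As $G/e$ is not wide, we obtain three bodies $H',A',B'$, where $H'\supseteq H/e$. By Lemma \ref{L:wide} they meet in pairs at three distinct vertices. Let $H^+,A,B$ be the corresponding unions of bodies of $G$.

Since $H^+$ contains the triangle through $e$, we have $\free(H^+)=\free(H')=0$. So $H^+$ is a single body, namely $H$. If $A$ contains at most one of $u,v$, then it is isomorphic to $A'$, hence rigid, hence a single body. The same holds for $B$. Since there are more than three bodies, we may assume that $A$ contains both $u$ and $v$.

The merged vertex is then the common vertex of $H'$ and $A'$, so it is not in $B'$. Hence $B$ is a single body. It meets $H$ in one vertex $p$ and meets $A$ in one other vertex, while $A$ meets $H$ only in $u$ and $v$. This gives all the assertions.
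\end{proof}

\section{Specialisation and the reduction step}\label{S:spec}

We use the following facts about a discrete valuation on a finite Galois extension $E/K$, when the residue characteristic is zero \cite[Chapter I, \S7]{Ser}.

\begin{itemize}
\item[(V1)] The residue field of $E$ is Galois over that of $K$, and its group is a quotient of a subgroup of $\operatorname{Gal}(E/K)$.
\item[(V2)] The ramification index divides $[E:K]$.
\end{itemize}

\begin{lma}\label{L:spec}
Let $x=(x_1,\dots,x_m)$ and $t=(t_1,\dots,t_l)$ be indeterminates, let $f=(f_1,\dots,f_m)$ be elements of $k(x,t)$, and let $c\in k^l$. Suppose that the denominators of the $f_i$ do not vanish identically at $t=c$, and that the functions $\bar f_i=f_i(x,c)$ are algebraically independent. If $k(x,t)/k(f,t)$ is soluble, then so is $k(x)/k(\bar f)$.
\end{lma}

\begin{proof}
The independence hypothesis says that $\det(\partial f_i/\partial x_j)$ does not vanish identically at $t=c$. It therefore also holds when only some of the $t_j$ have been specialised. So we may specialise them one at a time, absorbing the others into the field of constants. It suffices to treat $l=1$ and $c=0$, with $k$ any field of characteristic zero.

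The order of vanishing at $t=0$ is a discrete valuation on $k(x,t)$ with residue field $k(x)$. A nonzero element of $k[f,t]$ has the form
\[
t^j\bigl(P_0(f)+tP_1(f)+\cdots\bigr),
\]
where the $P_i$ are polynomials over $k$ and $P_0\ne0$. Since $P_0(\bar f)\ne0$, this element has order $j$ and leading coefficient $P_0(\bar f)$. So the residue field of $k(f,t)$ is exactly $k(\bar f)$.

Extend the valuation to a soluble Galois extension of $k(f,t)$ containing $k(x,t)$. Its residue field contains $k(x)$, and by (V1) it is a soluble Galois extension of $k(\bar f)$.
\end{proof}

\begin{thm}\label{T:step}
If $G$ is soluble and $e$ is contractible in $G$, then $G/e$ is soluble.
\end{thm}

\begin{proof}
Let $e=uv$ lie in the triangle $uvq$, and take $u,q$ as the base pair. Put $t=(z_v,w_v)$, let $x$ list the other indeterminate coordinates, and let $f$ list the dimensions of the edges other than $uv$ and $vq$. Since $w_q=d_{uq}$, the two omitted dimensions are
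\[
d_{uv}=z_vw_v,\qquad d_{vq}=(z_v-1)(w_v-d_{uq}).
\]
Hence $K_G\subseteq k(f,t)$, and $k(x,t)/k(f,t)$ is soluble. Setting $t=0$ places $v$ on $u$ and turns $f$ into the list of dimensions of $G/e$. These are algebraically independent by Lemma \ref{L:contract}(a) and Laman's theorem. Now apply Lemma \ref{L:spec}.
\end{proof}

\section{Non-solubility of $3$-connected planar graphs}\label{S:final}

\begin{proof}[Proof of Theorem \ref{T:main}]
If the theorem fails, then by Lemmas \ref{L:link} and \ref{L:wide} there is a maximally independent graph that is planar, wide and soluble. Apply Theorem \ref{T:graph} to one with the fewest vertices. Case (i) contradicts minimality, by Theorem \ref{T:step}. Case (ii) is excluded by the next proposition.
\end{proof}

\begin{prop}\label{P:doublet}
Let $G$ be maximally independent, and suppose that its vertices can be split into sets $U,U'$ joined by exactly three edges, no two of which have a common end. Then $G$ is not soluble.
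\end{prop}

\begin{proof}
Let the edges be $a_ib_i$, with $a_i\in U$, $b_i\in U'$ and dimension $d_i$, for $i=0,1,2$. Take $a_0,a_1$ as the base pair. We separate the shape of $U'$ from its position by putting $(Z,W)=(z_{b_0},w_{b_0})$, $\theta=z_{b_1}-z_{b_0}$ and
\[
z_v=Z+\theta\zeta_v,\qquad w_v=W+\theta^{-1}\omega_v\qquad(v\in U').
\]
Thus $\zeta_{b_0}=\omega_{b_0}=0$ and $\zeta_{b_1}=1$. Let $s$ list the $2n-6$ coordinates $z_v,w_v$ $(v\in U)$ and $\zeta_v,\omega_v$ $(v\in U')$ that have not been fixed. The $2n-3$ elements $s,\theta,Z,W$ generate $L_G$ and so are algebraically independent. Every edge within $U$ or within $U'$ has its dimension in $k(s)$.

For $i=1,2$ put
\[
P_i=\theta\zeta_{b_i}-z_{a_i},\qquad Q_i=\theta^{-1}\omega_{b_i}-w_{a_i},\qquad c_i=d_i-d_0 .
\]
Then $d_0=ZW$ and $d_i=(Z+P_i)(W+Q_i)$, so that
\begin{equation}\label{E:lin}
Q_iZ+P_iW=c_i-P_iQ_i\qquad(i=1,2).
\end{equation}
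The determinant $\Delta=Q_1P_2-Q_2P_1$ is nonzero, as the values below show. By Cramer's rule $Z$ and $W$ are rational functions of $\theta$ and $t=(s,c_1,c_2)$, whose denominators involve only $\theta$ and $\Delta$. Hence the $2n-3$ elements $\theta,t$ also generate $L_G$ and are algebraically independent. Moreover $K_G\subseteq k(d_0,t)$. So if $G$ were soluble, then $k(\theta,t)/k(d_0,t)$ would be soluble.

Now specialise $t$ by taking
\begin{gather*}
(z_{a_1},w_{a_1})=(1,2),\qquad (z_{a_2},w_{a_2})=(-1,1),\qquad c_1=3,\\
(\zeta_{b_1},\omega_{b_1})=(1,1),\qquad (\zeta_{b_2},\omega_{b_2})=(2,-1),\qquad c_2=-3,
\end{gather*}
and giving any other entries of $s$ the value $0$. We obtain
\[
P_1=\theta-1,\quad P_2=2\theta+1,\quad Q_1=\theta^{-1}-2,\quad Q_2=-\theta^{-1}-1 .
\]
Thus $\Delta=-3\theta$, and both right-hand sides of \eqref{E:lin} equal $2\theta+\theta^{-1}$. The solution is
\[
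Z=-\frac{(\theta+2)(2\theta^2+1)}{3\theta^2},\qquad W=\frac{(\theta-2)(2\theta^2+1)}{3\theta^3},
\]
and so $d_0=ZW$ specialises to
\[
\varphi=\frac{(4-\theta^2)(2\theta^2+1)^2}{9\theta^5}.
\]
By Lemma \ref{L:spec}, it remains only to show that $k(\theta)/k(\varphi)$ is not soluble.

This extension has degree $6$, so the group $\Gamma$ of its Galois closure is a transitive subgroup of $S_6$. The valuation at $\theta=0$ has ramification index $5$ over $k(\varphi)$. Ramification indices multiply in towers, so $5$ divides $|\Gamma|$ by (V2). Hence $\Gamma$ contains a $5$-cycle and is doubly transitive, and every nontrivial normal subgroup of $\Gamma$ is therefore transitive. If $\Gamma$ were soluble, it would have a nontrivial normal subgroup of prime power order. Such a group cannot act transitively on six points.
\end{proof}

\end{document}
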